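# First occurrences of powers of the determinant in the polynomial algebra over $\mathbb F_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$. For every power $\det^k$ of the determinant representation of the matrix semigroup $M_n(\mathbb F_p)$, we find the least degree in which it occurs as a composition factor of $\mathbb F_p[x_1,\dots,x_n]$, up to an error bounded independently of $n$. The degree grows linearly with $n$, and the rate is given by one of two formulae according as $k<(p-1)/2$ or $k\ge(p-1)/2$. We obtain a result of the same precision for every irreducible representation whose partition has fewer than $(p-1)/2$ columns. We also prove a conjecture of Minh and Walker on $\mathbf T$-regular partitions.

**AMS Classification** 55S10; 20C20

## 1 Introduction

This paper concerns the first occurrence problem for the action of $M_n=M_n(\mathbb F_p)$ on $\mathbf P=\mathbb F_p[x_1,\dots,x_n]$. The irreducible $M_n$-modules $L(\lambda)$ are indexed by the column $p$-regular partitions, those with $0\le\lambda_i-\lambda_{i+1}\le p-1$ for $1\le i\le n$, where $\lambda_{n+1}=0$. The problem is to find the least degree $d_c(\lambda)$ for which $L(\lambda)$ is a composition factor of $\mathbf P^{d_c(\lambda)}$.

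The corresponding question for submodules was answered by Minh and Tri [13]. Minh and Walker [14] determined $d_c(\lambda)$ for the partitions they call $\mathbf T$-regular, where $\mathbf T=\mathbf P/(x_1^p,\dots,x_n^p)$. They single out the 1-dimensional modules $\det^k=L(k^n)$, $1\le k\le p-3$, as an unsolved case, previously considered in [3, 4]. The module $\det^{p-1}$ first occurs in degree $n(p-1)$, the case $k=p-2$ is due to Carlisle [2], and there are calculations for $n\le3$ in [2, 7].

We write $p_m=(p^m-1)/(p-1)$. Throughout, $O(1)$ denotes a quantity whose absolute value is bounded by a constant **depending only on $p$**. Except in Section 7, we assume $p\ge5$.

**Theorem 1.1** *For $1\le k\le p-2$ and all $n\ge1$,*
$$d_c(k^n)=\kappa_k\,n+O(1),\qquad\text{where}\qquad
\kappa_k=\begin{cases}\dfrac{pk}{k+1}\,p_{k+1}&\text{if } k\le (p-3)/2,\\[2ex] \dfrac{k}{p-k}\,p_{p-k}&\text{if } k\ge (p-1)/2.\end{cases}$$

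Thus the determinant itself first occurs in degree $\binom{p+1}{2}n+O(1)$. For $p=7$, the rates $\kappa_1,\dots,\kappa_5$ are $28,\ 266,\ 300,\ 76,\ 20$. For comparison, the lower bound of [4] is $kn$, and the first submodule occurrence is in degree $kp_n$.

In the range of the first formula the result extends to all shapes.

**Theorem 1.2** *For all $n$, and all partitions $\lambda$ with $n$ nonzero parts and $\lambda_1\le(p-3)/2$,*
$$d_c(\lambda)=\sum_{i=1}^n\frac{p\lambda_i}{\lambda_i+1}\,p_{\lambda_i+1}+O(1).$$

We do not determine the bounded error, and we do not construct Steenrod operations linking these occurrences to the first submodule occurrences.

The two formulae have a common source. The top degree of $\mathbf T^{\otimes m}$ is the algebraic representation
$$\det{}^{m(p-1)}=\det{}^{p-m}\otimes(\det{}^{m-1})^F,$$
where $F$ is the Frobenius twist. Each factor on the right also occurs in $\mathbf T^{\otimes m}$, and the twist is invisible to $M_n$. So $\det^k$ occurs in $\mathbf T^{\otimes m}$ both for $m=p-k$ and for $m=k+1$. The main work is to show that no other occurrence improves on these two by more than a bounded amount.

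The paper is arranged as follows. Section 2 reduces the problem to one about the algebraic group $GL_n$. Sections 3 and 4 prove linear inequalities satisfied by occurrences of $\det^k$ and of its twist. The upper bounds in Theorems 1.1 and 1.2 are proved in Section 5, and the lower bounds in Section 6. Section 7 settles a conjecture of [14].

In topological terms, $L(\lambda)$ indexes a $p$-local wedge summand $Y_\lambda$ of the suspension of $(\mathbb CP^\infty)^n$ (see [9, 14]). Its bottom cell has dimension $2d_c(\lambda)+1$, so our theorems give the connectivity of these spaces up to a bounded error.

On the algebraic side, Carlisle and Walker [4] and Wan and Wang [15] found graded multiplicities in $\mathbf P$ for modules near the Steinberg module. The work closest to ours is that of Donkin and Geranios [6], who classify the composition factors of $\mathbf T^{\otimes m}$ for the algebraic group. Their list includes the two determinant factors above, and the duality used in Section 5 is their reciprocity principle. For the first occurrence problem one must also control the degree of each tensor factor and the restriction to $M_n$. Lemma 2.2 adapts a trace formula of Chastkofsky [5] and Jantzen [10]. The count in Section 3 is related to the degree of a tableau in the sense of [1].

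## 2 Preliminary results

Let $K$ be the algebraic closure of $\mathbb F_p$. Extending scalars to $K$ does not change $d_c(\lambda)$. For a partition $\sigma$ with at most $n$ parts, let $L(\sigma)$ be the irreducible polynomial $GL_n(K)$-module of highest weight $\sigma$, and let $\ell_\sigma$ be its character. We write $\det_n^k=L(k^n)$.

The notation $L\in M$ means that $L$ is a composition factor of $M$ for the algebraic group. Composition factors of the restriction to $M_n$ are called *$M_n$-factors*. The box $(i,j)$ of a diagram has *content* $j-i$, and its *residue* is its content mod $p$. We use the following standard facts [8, 11].

- **Steinberg's theorem.** Each partition is uniquely $\sigma=\sigma^0+p\bar\sigma$, with $\sigma^0$ column $p$-regular and $\bar\sigma$ a partition, and $L(\sigma)\cong L(\sigma^0)\otimes L(\bar\sigma)^F$.
- **Stability.** Setting $x_n=0$ sends $\ell_\sigma$ to $\ell_\sigma$ if $\sigma_n=0$, and to $0$ otherwise.
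- **Linkage.** If $\ell_\sigma$ is a constituent of the Schur function $s_\mu$, then $\sigma$ and $\mu$ have the same number of boxes of each residue.

For finite sequences $\gamma,u$ of non-negative integers, put
$$\mathbf T^\gamma=\bigotimes_i\mathbf T^{\gamma_i},\qquad \Lambda^u=\bigotimes_l\Lambda^{u_l},\qquad \|\gamma\|=\sum_i p^{i-1}\gamma_i,\qquad \gamma_{>j}=\sum_{i>j}\gamma_i,$$
where $\Lambda^j$ is the $j$th exterior power of $\mathbf P^1$. Sequences are padded with zeros as needed, and "decreasing" is meant weakly.

If $\gamma$ is decreasing and $m\ge2$, then
$$\|\gamma\|\ \ge\ p_m\gamma_m+p^m\gamma_{>m}\ \ge\ \frac{p_m}{m}\bigl(m\gamma_m+(p+1)\gamma_{>m}\bigr).\tag{1}$$

**Lemma 2.1** *The degree $d_c(\lambda)$ is the least value of $\|\gamma\|$ for which $L(\lambda)$ is an $M_n$-factor of $\mathbf T^\gamma$.*

**Proof** Expanding exponents in base $p$ shows that $\mathbf P^d$ has the same character as
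$$\bigoplus_{\|\gamma\|=d}\mathbf T^{\gamma_1}\otimes(\mathbf T^{\gamma_2})^F\otimes(\mathbf T^{\gamma_3})^{F^2}\otimes\cdots.$$
The twists disappear on restriction to $M_n$. $\square$

**Lemma 2.2** *If $L(\lambda)$ is an $M_n$-factor of a polynomial module $M$, then there is a partition $\nu$ with at most $n$ parts such that $L(\lambda+p\nu)\in M\otimes L(\nu)$.*

**Proof** By Steinberg's theorem, every symmetric polynomial is uniquely $f=\sum_\mu\ell_\mu\,\pi_\mu(f)^F$, summed over column $p$-regular $\mu$. Here $\pi_\mu(f)$ is symmetric and $g^F(x)=g(x^p)$.

Let $\tau(f)$ be the trace of the linear map $g\mapsto\pi_\lambda(fg)$ on symmetric polynomials. For homogeneous $f$ at most one degree contributes, so the trace is finite. Computing it in the basis $\ell_\nu$ gives
$$\tau(\operatorname{ch}M)=\sum_\nu\,[M\otimes L(\nu):L(\lambda+p\nu)]\ \ge0.$$
The maps $g\mapsto h\,\pi_\lambda(fg)$ and $g\mapsto\pi_\lambda(fhg)$ are the two composites of the same pair of maps. Hence $\tau(fh^F)=\tau(fh)$.

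It suffices to show that $\tau(\ell_\sigma)>0$ whenever $L(\lambda)$ is an $M_n$-factor of $L(\sigma)$. We use induction on $|\sigma|$. If $\bar\sigma=0$, then $\sigma=\lambda$ and $\nu=0$ contributes $1$. Otherwise $L(\sigma^0)\otimes L(\bar\sigma)$ has smaller degree than $L(\sigma)$, the same restriction to $M_n$, and the same value of $\tau$. The induction hypothesis applies to one of its composition factors. $\square$

**Lemma 2.3** *Let $L(\sigma)\in\mathbf T^\gamma\otimes\Lambda^u$. Suppose that either*

(i) *$\sigma^1$ consists of the first $j$ rows of $\sigma$, and $\sigma^2$ of the remaining rows, or*

(ii) *$\sigma^1=\sigma^0$ and $\sigma^2=p\bar\sigma$.*

*Then there are decompositions $\gamma=\gamma^1+\gamma^2$ and $u=u^1+u^2$ such that $L(\sigma^i)\in\mathbf T^{\gamma^i}\otimes\Lambda^{u^i}$ for $i=1,2$.*

**Proof** In case (i), restrict to $GL_j\times GL_{n-j}$. In case (ii), use stability to pass to $2n$ variables, and restrict to $GL_n\times GL_n$. The outer tensor product $L(\sigma^1)\boxtimes L(\sigma^2)$ is a composition factor of the restriction of $L(\sigma)$. This follows from highest weights in (i), and from Steinberg's theorem in (ii).

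The truncated or exterior algebra on a direct sum is the tensor product of the algebras on the summands. So $\mathbf T^\gamma\otimes\Lambda^u$ restricts to the direct sum of the modules $(\mathbf T^{\gamma^1}\otimes\Lambda^{u^1})\boxtimes(\mathbf T^{\gamma^2}\otimes\Lambda^{u^2})$. $\square$

## 3 The $\det^k$ representation

In this section $1\le k\le p-2$, and $\mu'$ denotes the conjugate of $\mu$.

**Proposition 3.1** *Let $a,e\ge1$ with $a+e=p$. If the character of $\det_N^k$ is a constituent of $s_\mu$, then*
$$\sum_{i=1}^a(2p-k+1-2i)\,\mu_i+\sum_{l=1}^e(p+k+1-2l)\,\mu'_l\ \le\ pkN+O(1).\tag{2}$$

**Proof** The restriction of $\det_t^k$ to $GL_{t-1}\times GL_1$ is $\det_{t-1}^k\boxtimes\det_1^k$. The branching rule for Schur functions therefore gives a chain
$$\emptyset=\mu^{(0)}\subset\mu^{(1)}\subset\dots\subset\mu^{(N)}=\mu,$$
in which each step adds a horizontal strip of $k$ boxes, and $\det_t^k$ is a constituent of $s_{\mu^{(t)}}$. By linkage, the $t$th strip has one box of each of the residues $1-t,\dots,k-t$.

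Give a box of content $z$ in the $t$th strip the *label* $z+t$ mod $p$. The labels in each strip are then $1,\dots,k$. Adjacent boxes in a strip have consecutive labels, since $k<p$. So we can build $\mu$ one box at a time, taking the strips in order and the boxes of each strip in order of label.

Call the first $a$ rows and the first $e$ columns *lines*. At each stage let $z_j$ be the content of the first box of line $j$ not yet added. Adding a box to a row raises its $z_j$ by $1$, and adding a box to a column lowers its $z_j$ by $1$. Say that line $j$ is *skipped* when a box outside it is added whose content is congruent to the current $z_j$. Let $Y$ be the total number of skips, over all lines. We bound $Y$ in two ways.

*Upper bound.* Consider row $i$. Suppose that $z_j+t=y$ at the start of the $t$th strip, and that the row receives $b\ge0$ boxes of this strip. These have labels $y,\dots,y+b-1$ mod $p$. During the strip, the row can be skipped only by a box with label $y+b$. At the start of the next strip, $y$ is replaced by $y+b+1$.

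The intervals $[y,y+b]$ for the $N$ strips thus cover $\mu_i+N$ consecutive integers. Each box and each skip of the row accounts for a different one of these integers with residue in $\{1,\dots,k\}$. So row $i$ is skipped at most $\frac kp(\mu_i+N)-\mu_i+k$ times.

Now consider column $l$, with $y$ defined in the same way. If the column receives a box of the strip, that box has label $y$. The column is then not skipped during the strip, and $y$ is unchanged for the next strip. Otherwise it is skipped only if $y$ is congruent to a label, and $y$ increases by $1$. So column $l$ is skipped at most $\frac kp(N-\mu'_l)+k$ times. Summing over the $p$ lines,
$$pY\ \le\ pkN-(p-k)\sum_{i\le a}\mu_i-k\sum_{l\le e}\mu'_l+O(1).\tag{3}$$

*Lower bound.* Order the lines as rows $1,\dots,a$ followed by columns $e,\dots,1$, and put
$$\Phi=\sum_{j<j'}\left\lceil\frac{z_j-z_{j'}}{p}\right\rceil .$$
Suppose that a box is added which lies in exactly one line. A term of $\Phi$ increases by at most $1$. It does so only if the box lies in one of its two lines and $z_j\equiv z_{j'}$ beforehand. In that case the other line is skipped.

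Boxes lying in no line do not change $\Phi$. At most $ae$ boxes lie in two lines, and each changes $\Phi$ by $O(1)$. Hence the total increase of $\Phi$ is at most $Y+O(1)$. The total change in $z_j$ is $\mu_i$ for row $i$ and $-\mu'_l$ for column $l$. Therefore
$$pY\ \ge\ \sum_{i\le a}(p+1-2i)\mu_i+\sum_{l\le e}(p+1-2l)\mu'_l-O(1).$$
Comparison with (3) gives (2). $\square$

**Corollary 3.2** *Let $\gamma$ and $u$ be decreasing, and let $\det_N^k\in\mathbf T^\gamma\otimes\Lambda^u$. Then*

(i) $(p-k)\gamma_{p-k}+ku_k+(p+1)(\gamma_{>p-k}+u_{>k})\ \ge\ kN-O(1)$,

(ii) $ku_k+(k+2)u_{k+1}+(p+1)(\gamma_{>p-k-1}+u_{>k+1})\ \ge\ kN-O(1)$.

**Proof** The module $\mathbf T^\gamma\otimes\Lambda^u$ is a quotient of $\bigotimes_i\mathbf P^{\gamma_i}\otimes\Lambda^u$. So $\det_N^k$ is a constituent of some $s_\mu$ occurring in the character of the latter. By the Pieri rules [12], the partial sums of $\mu$ are at least those of $\gamma$, and the partial sums of $\mu'$ are at least those of $u$.

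Take $e=k$ or $e=k+1$, and $a=p-e$. The coefficients in each sum in (2) are then positive and decreasing, so (2) remains true with $\gamma,u$ in place of $\mu,\mu'$. Subtract it from the equation $(p+1)(|\gamma|+|u|)=(p+1)kN$ to get
$$\sum_{i\le a}(2i-p+k)\gamma_i+\sum_{l\le e}(2l-k)u_l+(p+1)(\gamma_{>a}+u_{>e})\ \ge\ kN-O(1).$$
The coefficients $2i-p+k$, for $1\le i\le p-k-1$, are increasing and have sum zero. Since $\gamma$ is decreasing, these terms contribute at most $0$. The same holds for the terms with $1\le l\le k-1$. Discarding them gives (i) for $e=k$, and (ii) for $e=k+1$. $\square$

## 4 The Frobenius twist of $\det^k$

Again $1\le k\le p-2$.

**Proposition 4.1** *If $\det_N^{pk}\in\mathbf T^\gamma\otimes\Lambda^u$, then*
$$(k+1)\gamma_{k+1}+(p+1)(\gamma_{>k+1}+|u|)\ \ge\ pkN-k(p-1).\tag{4}$$

**Proof** The module $\Lambda^u$ is a quotient of $(\mathbf T^1)^{\otimes|u|}$. We may therefore pad $\gamma$ to length at least $k+1$, append $|u|$ ones, and assume that $u=0$. Let $r$ be the length of $\gamma$. Call a sequence of $r$ non-negative integers *uniform* if its diagram has equally many boxes of each residue. We first replace $\gamma$ by the last term of a chain of uniform sequences.

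The truncated polynomial algebra on $K^t\otimes K^r$ is a $GL_t\times GL_r$-module, with character
$$\Theta_t=\prod_{i\le t,\ j\le r}\frac{1-x_i^py_j^p}{1-x_iy_j}.$$
The coefficient of $y^\gamma$ is $\operatorname{ch}\mathbf T^\gamma$. Expand $\Theta_t$ in the basis $\ell_\sigma(x)$, and let $X_t(y)$ be the coefficient of the character of $\det_t^{pk}$. This is a character of $GL_r$, and $y^\gamma$ occurs in $X_N$.

Write $f\le g$ if $g-f$ is a character. Let $H(y)=\sum y^a$, summed over $a\in\{0,\dots,p-1\}^r$ with $|a|=pk$. Restriction to $GL_{t-1}\times GL_1$ gives $X_t\le X_{t-1}H$.

Also $\Theta_t\le\sum_\mu s_\mu(x)s_\mu(y)$, by the Cauchy formula. The diagram of $((pk)^t)$ has $kt$ boxes of each residue. By linkage, every constituent $\ell_\beta$ of $X_t$ therefore has $\beta$ uniform. Let $\operatorname{pr}$ be the projection which fixes $\ell_\beta$ for uniform $\beta$ and kills the other irreducible characters. Then $X_t\le Z_t$, where
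$$Z_0=1,\qquad Z_t=\operatorname{pr}(Z_{t-1}H).$$

For any sequence $\beta$, define $s_\beta$ by the usual quotient of alternants. Then $s_\beta H=\sum_a s_{\beta+a}$. Moreover $s_\beta$ is $0$ or $\pm s_\mu$, where the numbers $\mu_i-i$ are a rearrangement of the numbers $\beta_i-i$. In the second case $\beta$ and $\mu$ have the same multiset of contents. So $\operatorname{pr}$ fixes $s_\beta$ if $\beta$ is uniform, and kills it otherwise.

It follows that $Z_N=\sum s_\beta$, summed over all chains of uniform sequences
$$0=\beta^{(0)},\ \beta^{(1)},\ \dots,\ \beta^{(N)}=\beta$$
in which each step adds $pk$ boxes, with at most $p-1$ in any row. The monomial $y^\gamma$ occurs in $s_\beta=\pm s_\mu$ for one such chain. The sum of any $j$ entries of $\gamma$ is at most $\mu_1+\dots+\mu_j$, and this is at most the sum of the $j$ largest entries of $\beta$.

The left side of (4) equals $(k+1)\gamma_{>k}+(p-k)\gamma_{>k+1}$. So it is enough to prove (4) for the decreasing rearrangement of $\beta$. Let $I$ index the $k$ largest entries of $\beta$, let $o$ index the next largest, and let $E$ be the sum of the remaining entries. We must show that
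$$(k+1)\beta_o+(p+1)E\ \ge\ pkN-k(p-1).\tag{5}$$

Consider one step of the chain, and let $z_i=\beta_i^{(t-1)}-i$. Row $i$ receives boxes of contents $z_i+1,\dots,z_i+a_i$. As $a_i\le p-1$, these have distinct residues, none congruent to $z_i$. The step adds exactly $k$ boxes of each residue.

Say that $i\in I$ is *covered* at this step if row $o$ receives a box of content congruent to $z_i$. Suppose that $s$ uncovered members of $I$ have $z_i$ in a given residue class. The rows of $I$ receive at most $k-s$ boxes in that class, and row $o$ receives none. So the other rows receive at least $s$. Summing over classes and steps, there are at most $E$ pairs $(i,t)$ for which $i$ is uncovered at step $t$.

The integer $\lfloor(z_i-z_o)/p\rfloor$ increases by at most $1$ at any step. It does not increase when $i$ is covered. Indeed, in that case $z_i-z_o=p\delta+j$ with $1\le j\le a_o$, and the new difference is at most $p\delta+a_i\le p\delta+p-1$. Hence
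$$\sum_{i\in I}(\beta_i-\beta_o)\ \le\ pE+k(p-1).$$
Since $\sum_{i\in I}\beta_i+\beta_o+E=pkN$, this is (5). $\square$

## 5 Construction of the occurrences

**Lemma 5.1** *Let $1\le c\le p-2$ and $m=c+1$. Let $\nu$ be a partition with at most $n$ parts and $\nu_1\le c$, and put $\nu^*=(c-\nu_n,\dots,c-\nu_1)$. Suppose that $L(p\nu)\in\mathbf T^\gamma$, where $\gamma$ has length $m$. Then there are sequences $\epsilon,\delta$ of length $m$ such that*
$$\det\nolimits_n^{p-m}\in\mathbf T^\epsilon,\qquad \epsilon_i=\frac{(p-m)n}{m}+O(1),$$
$$L(p\nu^*)\in\mathbf T^\delta,\qquad \delta_i=\frac{pcn}{m}-\gamma_i+O(1).$$

**Proof** In $n$ variables, multiplication into the top degree of $\mathbf T$ gives $(\mathbf T^j)^*\otimes\det^{p-1}\cong\mathbf T^{n(p-1)-j}$. Since $m(p-1)=(p-m)+pc$, we obtain
$$L\bigl(((p-m)^n)+p\nu^*\bigr)\cong L(p\nu)^*\otimes\det{}^{m(p-1)}\in\mathbf T^{\gamma^*},\qquad \gamma^*_i=n(p-1)-\gamma_i.$$
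Lemma 2.3(ii) gives $\gamma^*=\epsilon+\delta$, with $\det_n^{p-m}\in\mathbf T^\epsilon$ and $L(p\nu^*)\in\mathbf T^\delta$.

Apply Corollary 3.2(i), with $k=p-m$ and $u=0$, to the decreasing rearrangement of $\epsilon$. It shows that the least entry of $\epsilon$ is at least $(p-m)n/m-O(1)$. As the $m$ entries have sum $(p-m)n$, each has the stated size. The formula for $\delta_i$ follows. $\square$

**Proposition 5.2** (i) *For $1\le k\le p-2$,*
$$d_c(k^n)\le\frac{k}{p-k}\,p_{p-k}\,n+O(1).$$
(ii) *If $\lambda_1\le p-2$, then*
$$d_c(\lambda)\le\sum_i\frac{p\lambda_i}{\lambda_i+1}\,p_{\lambda_i+1}+O(1).$$

**Proof** For (i), take $m=p-k$, $\nu=0$ and $\gamma=0$ in Lemma 5.1, and apply Lemma 2.1 to $\epsilon$.

For (ii), we show by induction on $c=\lambda_1$ that $L(p\lambda)\in\mathbf T^\gamma$ for some $\gamma$ of length $c+1$, with $\|\gamma\|$ equal to the stated sum up to $O(1)$. The case $c=0$ is trivial.

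Suppose that $\lambda$ has $n$ nonzero parts, of which $N$ equal $c$, and let $\nu$ consist of the others. Take the sequence given for $\nu$ by the induction hypothesis, and pad it to length $c+1$. Apply Lemma 5.1 first with $n-N$ rows and then with $n$ rows. (If $n=N$, the first application is omitted.) The first application replaces $\nu$ by $\nu^*$, and the second replaces $\nu^*$ by $\lambda$. Together they add $pcN/(c+1)+O(1)$ to each of the $c+1$ entries of the sequence. This gives the inductive step, and there are at most $p-2$ steps.

Since $L(p\lambda)$ restricts to the $M_n$-module $L(\lambda)$, Lemma 2.1 completes the proof. $\square$

This proves the upper bounds in Theorems 1.1 and 1.2.

## 6 Proof of the first occurrence theorems

Lemma 2.2 introduces an unknown partition $\nu$, which appears both in the composition factor and in the module containing it. We assign weights to the columns of $\nu$ so that these two contributions cancel. We write $w\cdot u=\sum_l w_lu_l$.

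**Proposition 6.1** *Let $1\le k\le p-2$. There are real numbers $0\le w_1\le w_2\le\cdots$, depending only on $p$ and $k$, with the following property. If $c\ge0$ and $\det_N^{k+pc}\in\mathbf T^\gamma\otimes\Lambda^u$, then*
$$\|\gamma\|+w\cdot u\ \ge\ (\kappa_k+w_1+\dots+w_c)N-O(1).\tag{6}$$
*For $c>k$, the term $O(1)$ may be omitted.*

We first deduce the theorems.

**Proof of Theorem 1.1** Choose $\gamma$ as in Lemma 2.1, with $\|\gamma\|=d_c(k^n)$. By Lemma 2.2, and since $L(\nu)\in\Lambda^{\nu'}$, there is a partition $\nu$ with at most $n$ parts such that
$$L((k^n)+p\nu)\in\mathbf T^\gamma\otimes\Lambda^{\nu'}.$$
Let $N_c$ be the number of $i\le n$ with $\nu_i=c$. Repeated use of Lemma 2.3(i) gives $\gamma=\sum_c\gamma^c$ and $\nu'=\sum_c u^c$, with $\det_{N_c}^{k+pc}\in\mathbf T^{\gamma^c}\otimes\Lambda^{u^c}$.

Add the inequalities (6) for these pieces. At most $k+1$ of them have an error term, so
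$$\|\gamma\|+w\cdot\nu'\ \ge\ \kappa_kn+\sum_cN_c(w_1+\dots+w_c)-O(1)\ =\ \kappa_kn+w\cdot\nu'-O(1).$$
Thus $d_c(k^n)\ge\kappa_kn-O(1)$. The reverse inequality is in Proposition 5.2. $\square$

**Proof of Theorem 1.2** Let $\lambda$ have $n_k$ parts equal to $k$. On restriction to the block diagonal semigroup $\prod_kM_{n_k}$, the module $L(\lambda)$ has the outer tensor product of the modules $\det_{n_k}^k$ as a composition factor. The algebra $\mathbf P$ restricts to the tensor product of the polynomial algebras on the blocks. Hence
$$d_c(\lambda)\ge\sum_kd_c(k^{n_k}).$$
This sum has at most $(p-3)/2$ terms, so Theorem 1.1 gives the lower bound. Proposition 5.2(ii) gives the upper bound. $\square$

**Proof of Proposition 6.1** We call $\|\gamma\|+w\cdot u$ the *cost* of $(\gamma,u)$. It is additive, and it does not increase when $\gamma$ and $u$ are put in decreasing order. We regard $\gamma_i$ as a number of units of price $p^{i-1}$, and $u_l$ as a number of units of price $w_l$. The hypothesis implies
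$$\gamma_i\le(p-1)N,\qquad u_l\le N,\qquad |\gamma|+|u|=(k+pc)N.\tag{7}$$
By Lemma 2.3(ii), $(\gamma,u)$ is the sum of two pairs, whose modules contain $\det_N^k$ and $\det_N^{pc}$ respectively. We call these the *untwisted* and *twisted* pairs. In bounding the cost of either, we may take its two sequences to be decreasing.

**Case 1: $k\ge(p-1)/2$.** Put $m=p-k$ and $\xi=p_m/m$, so that $\kappa_k=k\xi$. Define
$$w_l=0\ \ (l<k),\qquad w_k=k\xi,\qquad w_l=(p+1)\xi\ \ (l>k).$$
By (1) and Corollary 3.2(i), the untwisted pair costs at least $k\xi N-O(1)$. This proves (6) for $c<k$.

Let $c\ge k$. We have $w_k\ge2\xi$, since $k\ge2$. We also have $p^k\ge2\xi$. This is clear if $k\ge m$. Otherwise $k=m-1$ and $m\ge3$, so that $2\xi\le\frac23p_m\le p^{m-1}$.

Thus every unit outside $\gamma_1,\dots,\gamma_k,u_1,\dots,u_{k-1}$ has price at least $2\xi$. By (7) there are at least $(p(c-k)+k+1)N$ such units. The cost is therefore at least
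$$2\xi\bigl(p(c-k)+k+1\bigr)N\ \ge\ \xi\bigl(2k+(c-k)(p+1)\bigr)N,$$
which is (6) without an error term.

**Case 2: $k\le(p-3)/2$.** Put
$$q=p^{k+1},\qquad \alpha=\frac{(p+1)\,p_{k+1}}{k+1},\qquad \xi=\frac{2k-1}{k}\,\alpha,$$
and define
$$w_l=\alpha\ \ (l<k),\qquad w_k=k\alpha,\qquad w_{k+1}=(k^2+k+1)\alpha,\qquad w_l=pq\ \ (l\ge k+2).$$
Then $w_1+\dots+w_k=k\xi$ and $\kappa_k\le k\alpha$. Since $p\ge2k+3$,
$$\frac{(k+1)^2}{k+2}\,\alpha\ \le\ q-1\ <\ q\ \le\ (k+1)\alpha .$$
It follows that
$$\kappa_k\le w_k\le q\le w_{k+1},\qquad \kappa_k+w_{k+1}\le(k+1)^2\alpha\le(k+2)(q-1).\tag{8}$$
In particular $w_{k+1}\le pq$, so the sequence $w$ is non-decreasing. We also have
$$(k+2)\xi\le w_{k+1},\qquad (p+1)\xi\le pq.\tag{9}$$
The first inequality in (9) is equivalent to $(k-1)(k^2-2)\ge0$. The second holds because $\xi\le\frac12(p+1)p_{k+1}$, and $(p+1)^2\le2p(p-1)$ for $p\ge5$.

For decreasing $\gamma$ and $u$, the cost is at least
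$$k\xi\,u_k+w_{k+1}u_{k+1}+pq\,(\gamma_{>k+2}+u_{>k+1}).$$
As $k+2\le p-k-1$, it follows from (9) and Corollary 3.2(ii) that the untwisted pair costs at least
$$k\xi N-O(1)=(w_1+\dots+w_k)N-O(1).$$
This proves (6) for $c<k$, because $w_k\ge\kappa_k$.

Let $c=k$. Every $w_l$ is at least $\alpha$. By (1) with $m=k+1$, and Proposition 4.1, the twisted pair costs at least
$$\frac{p_{k+1}}{k+1}\,pkN-O(1)=\kappa_kN-O(1).$$
Adding the cost of the untwisted pair gives (6).

Finally let $c>k$. By (8), the units in $\gamma_1,\dots,\gamma_{k+1},u_1,\dots,u_k$ have price at most $q$, and all the others have price at least $q$. Subject to (7), we get a lower bound for the cost by making these $2k+1$ entries as large as possible and pricing all remaining units at $q$. This bound is
$$\Bigl((q-1)+k\xi+q\bigl(p(c-k-1)+k+1\bigr)\Bigr)N.$$
By (8), it is at least
$$\bigl(\kappa_k+k\xi+w_{k+1}+(c-k-1)pq\bigr)N=(\kappa_k+w_1+\dots+w_c)N.$$
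This is (6) without an error term. $\square$

## 7 $\mathbf T$-regular partitions

In this section $p$ is any odd prime. Divide the diagram of $\lambda$ into blocks of $p-1$ columns, and let $\gamma_j(\lambda)$ be the number of boxes in the $j$th block. Put $D(\lambda)=\sum_jp^{j-1}\gamma_j(\lambda)$.

A column $p$-regular partition is *$\mathbf T$-regular* if each open interval $(a(p-1),(a+1)(p-1))$ contains at most one of its parts. For these partitions $d_c(\lambda)=D(\lambda)$, by [14, Corollary 5.8]. The converse is conjectured immediately after that result.

**Proposition 7.1** *If $d_c(\lambda)=D(\lambda)$, then $\lambda$ is $\mathbf T$-regular.*

**Proof** Let $f(r)$ be the least value of $\sum_jp^{j-1}s_j$ subject to $\sum_js_j=r$ and $0\le s_j\le p-1$. The minimum is attained only by filling the places in order. The function $f$ is strictly increasing and convex, and it is linear on each interval $[a(p-1),(a+1)(p-1)]$.

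We have $D(\sigma)=\sum_if(\sigma_i)$, and we use this formula to define $D$ for all weights. By convexity, $D$ respects the dominance order on partitions. Every weight $\sigma$ of $\mathbf T^\delta$ satisfies $D(\sigma)\le\|\delta\|$.

If $\bar\sigma\ne0$ and $L(\tau)\in L(\sigma^0)\otimes L(\bar\sigma)$, then $D(\tau)\le D(\sigma^0+\bar\sigma)<D(\sigma)$. By induction, $D(\lambda)<D(\sigma)$ whenever $L(\lambda)$ is an $M_n$-factor of $L(\sigma)$ and $\sigma\ne\lambda$. So the hypothesis and Lemma 2.1 give $L(\lambda)\in\mathbf T^\delta$ for some $\delta$ with $\|\delta\|=D(\lambda)$.

Suppose that $\lambda_i=a(p-1)+b$ and $\lambda_{i+1}=a(p-1)+b'$, with $p-1>b\ge b'>0$. Consider the weights which agree with $\lambda$ outside places $i$ and $i+1$. Their weight spaces in $\mathbf T^\delta$ form a $GL_2$-module, and this has $L(\lambda_i,\lambda_{i+1})$ as a composition factor.

By convexity, each such weight $\sigma$ of $\mathbf T^\delta$ has $D(\sigma)\ge D(\lambda)=\|\delta\|$, so equality holds. Hence $\sigma_i$ and $\sigma_{i+1}$ lie in $[a(p-1),(a+1)(p-1)]$, and the exponent of each variable fills the tensor factors in order. The $GL_2$-module therefore has the character of $\det^{a(p-1)}\otimes\mathbf T^{b+b'}$ in two variables.

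That module is irreducible. The first entry of its highest weight is $a(p-1)+\min(b+b',p-1)$, which exceeds $\lambda_i$. This is a contradiction. $\square$
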